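\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qand}{\quad \textrm{and} \quad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Product set phenomena via stationary charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orklund has shown that if $A$ and $B$ are suitably large subsets of a countable measured group, then $A^{-1}FB$ is thick for some finite set $F$, and the translations which witness the thickness have density at least that of $B$. We give a short and self-contained proof of this theorem, including its uniform version and its versions for amenable groups and for group actions.

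The proof consists in maximizing a linear functional over the finitely additive stationary measures which lie below a given one. It needs no Poisson boundary, no ergodic decomposition and no correspondence principle.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $G$ is a countable group with identity $e$. The \textbf{product set} of $A, B \subset G$ is $AB = \{ab : a \in A, \ b \in B\}$. Following the conventions of \cite{Bj}, we call a set $W \subset G$
\begin{itemize}
\item \textbf{thick} if it contains a right translate of each finite subset of $G$, or equivalently, if $\bigcap_{l \in L} lW \neq \emptyset$ for each finite $L \subset G$;
\item \textbf{piecewise syndetic} if $FW$ is thick for some finite $F \subset G$;
\item \textbf{piecewise left syndetic} if $WF$ is thick for some finite $F \subset G$.
\end{itemize}

\subsection{Amenable groups}

The sum of two subsets of $\bZ$ with positive upper Banach density is piecewise syndetic. This theorem is due to Jin \cite{Jin}, and it was carried over to countable amenable groups by Beiglb\"ock, Bergelson and Fish \cite{BBF}. Using non-standard analysis, Di Nasso, Goldbring, Jin, Leth, Lupini and Mahlburg \cite{D0,D1} made it quantitative: for a suitable finite set $F$, the intersections $\bigcap_{l \in L} lFAB$ have upper density at least that of $B$ along a prescribed F\o lner sequence.

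Bj\"orklund \cite{Bj}, building on work of Furstenberg and Glasner \cite{FG} and on his work with Fish \cite{BF1}, found a version of this bound which is valid in every countable group. Our purpose is to give a simpler proof of his theorem.

\subsection{Stationary charges and means}

By a \textbf{$G$-space} we mean a set $Y$ with an action of $G$ and a $G$-invariant $\sigma$-algebra $\cB$. A \textbf{charge} on $Y$ is a finitely additive function $\mu : \cB \to [0,\infty)$, and its \textbf{mass} is $\mu(Y)$. We write $\tau \leq \mu$ if $\tau(E) \leq \mu(E)$ for all $E \in \cB$, and we give the set of charges the topology of pointwise convergence on $\cB$.

The group $G$, with left multiplication and the $\sigma$-algebra of all subsets, is itself a $G$-space. Since simple functions are uniformly dense in $\ell^\infty(G)$, a charge $\xi$ on $G$ extends uniquely to a positive linear functional $f \mapsto \int_G f \, d\xi$ on $\ell^\infty(G)$. The charges of mass one on $G$ are the \textbf{means}, and on them our topology is the weak*-topology.

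A \textbf{measured group} is a pair $(G,p)$, where $p$ is a probability measure whose support generates $G$ as a semigroup. A charge $\mu$ is \textbf{invariant} if $\mu(gE) = \mu(E)$ for all $g$ and $E$, and \textbf{stationary} if
\[
\mu(E) = \sum_{s \in G} p(s) \, \mu(s^{-1}E), \quad \textrm{for all $E \in \cB$}.
\]
A function $f \in \ell^\infty(G)$ is \textbf{harmonic} if $f(g) = \sum_s p(s) f(gs)$ for all $g \in G$. Let $\cL_G$ and $\cL_p$ be the sets of invariant and of stationary means respectively. The set $\cF_p$ of \textbf{Furstenberg means} consists of those $\eta \in \cL_p$ which satisfy
\begin{equation}
\label{furst}
\int_G f \, d\eta = f(e), \quad \textrm{for every harmonic $f \in \ell^\infty(G)$}.
\end{equation}
For a non-empty set $\cC$ of means, we put
\[
d^*_{\cC}(B) = \sup_{\lambda \in \cC} \lambda(B) \qand d_*^{\cC}(B) = \inf_{\lambda \in \cC} \lambda(B),
\]
and we call $B$ \textbf{$\cC$-large} if $d^*_{\cC}(B) > 0$.

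\subsection{Product set phenomena}

The two main combinatorial theorems of \cite{Bj} are the following. Here and below we use the numbering of the arXiv version.

\begin{theorem}[{\cite[Theorem 1.12]{Bj}}]
\label{measured}
Let $(G,p)$ be a measured group and let $A \subset G$ be $\cF_p$-large.
\begin{itemize}
\item[(i)] Given $\lambda \in \cL_p$ and $B \subset G$, there is a finite set $F \subset G$ with
\[
\lambda\Big( \bigcap_{l \in L} lA^{-1}FB \Big) \geq \lambda(B), \quad \textrm{for all finite $L \subset G$}.
\]
\item[(ii)] Given $\eps > 0$, there is a finite set $K \subset G$ such that, for \emph{all} $\lambda \in \cL_p$ and $B \subset G$,
\[
\lambda\Big( \bigcap_{l \in L} lA^{-1}KB \Big) \geq \lambda(B) - \eps, \quad \textrm{for all finite $L \subset G$}.
\]
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.10]{Bj}}]
\label{amenable}
Let $G$ be amenable and let $A \subset G$ be $\cL_G$-large. Then \textup{(i)} and \textup{(ii)} above hold with $\cL_G$ in place of $\cL_p$, and with $FAB$ and $KAB$ in place of $A^{-1}FB$ and $A^{-1}KB$.
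\end{theorem}

As in \cite{Bj}, bounds on upper and lower densities follow at once.

\begin{corollary}[{\cite[Theorems 1.5 and 1.3]{Bj}}]
\label{density}
Let $A \subset G$ be $\cF_p$-large and let $\cC \subset \cL_p$ be non-empty and closed. Given $B \subset G$ and $\eps > 0$, there are finite sets $F$ and $K$, the latter independent of $B$ and $\cC$, with
\[
d^*_{\cC}\Big( \bigcap_{l \in L} lA^{-1}FB \Big) \geq d^*_{\cC}(B)
\qand
d_*^{\cC}\Big( \bigcap_{l \in L} lA^{-1}KB \Big) \geq d_*^{\cC}(B) - \eps
\]
for all finite $L \subset G$. If instead $A$ is $\cL_G$-large and $\cC \subset \cL_G$, the same holds for $FAB$ and $KAB$.
\end{corollary}

\begin{proof}
Apply (i) to a mean in the compact set $\cC$ at which $\lambda(B)$ is maximal, and take the infimum over $\lambda \in \cC$ in (ii).
\end{proof}

\begin{example}[Spherical densities in free groups]
Let $G$ be free of rank $r \geq 1$, let $\sigma_k$ be the uniform probability measure on the reduced words of length $k$, and let $p = \sigma_1$. If $\cC$ is the set of cluster points of $\beta_n = \frac{1}{n}\sum_{k=0}^{n-1} \sigma_k$, then $d^*_{\cC}$ and $d_*^{\cC}$ are the spherical densities of \cite{Bj}. The relations
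\[
p * \sigma_k = \sigma_k * p = \frac{1}{2r} \sigma_{k-1} + \Big(1 - \frac{1}{2r}\Big) \sigma_{k+1}, \quad k \geq 1,
\]
show that $\|p * \beta_n - \beta_n\|_1 \to 0$ and, by induction, that $\int_G f \, d\sigma_k = f(e)$ for harmonic $f$. Hence $\cC \subset \cF_p$. Since each $\sigma_k$ is symmetric, $A^{-1}$ is $\cC$-large whenever $A$ is. Corollary \ref{density}, applied to $A^{-1}$, thus gives the bounds for $AFB$ and $AKB$ in \cite[Theorem 1.1]{Bj}.
\end{example}

As a by-product, Section \ref{sec:diff} contains a short proof of the companion result on difference sets. It is not used elsewhere in the paper.

\begin{theorem}[{\cite[Theorem 1.9]{Bj}}]
\label{difference}
For every $\cL_p$-large set $A \subset G$, the set $AA^{-1}$ is piecewise syndetic as well as piecewise left syndetic.
\end{theorem}

\subsection{Action set phenomena}

If $(Y,\cB)$ is a $G$-space, $A \subset G$ and $B \in \cB$, then the \textbf{action set} $AB = \bigcup_{a \in A} aB$ belongs to $\cB$. By working with charges, we can treat product sets and action sets together.

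\begin{theorem}
\label{stat}
Let $(G,p)$ be a measured group and let $A \subset G$ be $\cF_p$-large. Let $\nu$ be a stationary charge of mass one on a $G$-space $(Y,\cB)$, and let $B \in \cB$ and $\eps > 0$. There are finite sets $F, K \subset G$ with
\[
\nu\Big( \bigcap_{l \in L} lA^{-1}FB \Big) \geq \nu(B)
\qand
\nu\Big( \bigcap_{l \in L} lA^{-1}KB \Big) \geq \nu(B) - \eps
\]
for all finite $L \subset G$. The set $K$ can be chosen independently of $Y$, $\nu$ and $B$.
\end{theorem}

\begin{theorem}
\label{inv}
Let $(G,p)$ be a measured group and let $A \subset G$ be $\cL_p$-large. Let $\nu$ be an invariant charge of mass one on a $G$-space $(Y,\cB)$, and let $B \in \cB$ and $\eps > 0$. There are finite sets $F, K \subset G$ with
\[
\nu\Big( \bigcap_{l \in L} lFAB \Big) \geq \nu(B)
\qand
\nu\Big( \bigcap_{l \in L} lKAB \Big) \geq \nu(B) - \eps
\]
for all finite $L \subset G$. The set $K$ can be chosen independently of $Y$, $\nu$ and $B$.
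\end{theorem}

\begin{proof}[Proofs of Theorems \ref{measured} and \ref{amenable} assuming Theorems \ref{stat} and \ref{inv}]
Take $Y = G$ and $\nu = \lambda$. In the amenable case, let $p$ be any probability measure of full support and note that $\cL_G \subset \cL_p$.
\end{proof}

\begin{remark}
If $\nu$ is countably additive, we may let $L$ increase to $G$, so that the same bounds hold for the intersections over the whole group. This gives the main ergodic-theoretical results of \cite{Bj}, namely Theorems 1.15 and 1.13 there.
\end{remark}

\subsection{Connection to earlier proofs}

The only earlier proof of Theorem \ref{measured} that we know of is the one in \cite{Bj}. (The non-standard argument in \cite{D1} relies on F\o lner sets, and is thus confined to amenable groups.) We keep the outline common to \cite{BBF,D1,Bj}: enlarge $A$ by finitely many translates until it is almost everything, and then play it off against $B$. The simplification comes from never asking for a measure to be ergodic or for a mean to be extremal. No compact model is then needed, and each of the three steps in \cite[Section 3]{Bj} is replaced by a few lines.

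\begin{itemize}
\item The enlargement of $A$ goes back to Hindman \cite{Hi} for the integers. In \cite[Section 5]{Bj} it is carried out by showing that extreme points of $\cF_p$ are extreme in $\cL_p$, by means of the Poisson boundary and the Hewitt--Yosida decomposition, and that extreme means give rise to ergodic measures. We instead take any mean $\eta$ which witnesses the largeness of $A$, and pass to its part $\xi$ on the ideal generated by the translates of $A$. This is a standard construction for charges. We never need to know that $\xi$ is a multiple of a Furstenberg mean, since the inequality $\xi \leq \eta$ suffices.

\item The ergodic decomposition is used in \cite{Bj} to collect the components on which $B$ has measure at least $\eps$. We instead maximize $\mu(B) - \eps\mu(Y)$ over stationary charges $\mu \leq \nu$. Extremal choices in this spirit are familiar from Petridis' proof of Pl\"unnecke's inequality \cite{Pe} and its adaptation to actions in \cite{BF2}.

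\item The charge $\tau$ in Lemma \ref{expand} is modelled on the measure $\nu_C$ in the proof of the Weak Ergodic Theorem \cite[Lemma 4.1]{Bj}, and we estimate $\tau(B)$ as in the proof of \cite[Lemma 3.2]{Bj}. There, ergodicity is used to identify $\nu_C$ exactly. Here we only need an upper bound on $\tau$, which is immediate from \eqref{furst}.
\end{itemize}

The only outside result used in the proof of Theorem \ref{stat} is Tychonoff's Theorem. For Theorem \ref{inv} we also use the Riesz representation of functionals on a Hilbert space.

\section{Proof of Theorem \ref{stat}}
\label{sec:stat}

We first record two consequences of stationarity. If $\mu$ is a stationary charge, then $\mu(E) \geq p(s)\mu(s^{-1}E)$ for all $s$. Since the support of $p$ generates $G$ as a semigroup, it follows that
\begin{equation}
\label{null}
\mu(E) = 0 \implies \mu(gE) = 0, \quad \textrm{for all $g \in G$}.
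\end{equation}
If $\xi$ is a stationary charge on $G$, then
\begin{equation}
\label{int}
\int_G \sum_{s \in G} p(s) f(sg) \, d\xi(g) = \sum_{s \in G} p(s) \int_G f(sg) \, d\xi(g) = \int_G f \, d\xi, \quad \textrm{for $f \in \ell^\infty(G)$}.
\end{equation}
The first equality holds because the series converges uniformly in $g$. The second is the definition of stationarity when $f$ is an indicator function, and it extends to all $f$ by linearity and uniform approximation.

\subsection{Step I: Localizing a mean to the translates of $A$}

\begin{lemma}
\label{local}
Let $\eta \in \cL_p$ and $A \subset G$ satisfy $\eta(A) > 0$. There is a stationary charge $\xi \leq \eta$ with $\xi(A) > 0$ such that, for every $\eps > 0$, some finite set $K_\eps \subset G$ satisfies
\[
\xi(G \setminus K_\eps A) < \eps \, \xi(G).
\]
\end{lemma}

\begin{proof}
Define
\[
\xi(E) = \sup\big\{ \eta(E \cap FA) \, : \, F \subset G \textrm{ finite} \big\}, \quad \textrm{for $E \subset G$}.
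\]
If $(F_n)$ is any increasing exhaustion of $G$ by finite sets, then $\eta(E \cap F_nA)$ increases to $\xi(E)$. Hence $\xi$ is a charge and $\xi \leq \eta$. For each $s$, the sequence $(s^{-1}F_n)$ is again such an exhaustion, so monotone convergence in the series
\[
\eta(E \cap F_nA) = \sum_{s \in G} p(s) \, \eta(s^{-1}E \cap s^{-1}F_nA)
\]
shows that $\xi$ is stationary. Finally, $\xi(G) \geq \xi(A) = \eta(A) > 0$ and $\xi(F_nA) = \eta(F_nA) \to \xi(G)$, so we can take $K_\eps = F_n$ with $n$ large.
\end{proof}

\subsection{Step II: A maximization problem}

Let $\nu$ be a stationary charge of mass one on $(Y,\cB)$, let $B \in \cB$, and let $\cK$ be the set of all stationary charges $\mu \leq \nu$. Finite additivity and stationarity are closed conditions in $\prod_{E \in \cB} [0,\nu(E)]$, the latter because the defining series converges uniformly there. By Tychonoff's Theorem and linearity,
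\begin{equation}
\label{K}
\textrm{$\cK$ is compact}, \quad \nu \in \cK, \qand \textrm{$\mu - \tau \in \cK$ whenever $\tau \leq \mu$ both lie in $\cK$}.
\end{equation}
The next lemma uses no other properties of $\cK$. Let us say that $B$ is \textbf{$\eps$-dense} in $\mu \in \cK$ if
\[
\tau(B) \geq \eps \, \tau(Y), \quad \textrm{for every $\tau \in \cK$ with $\tau \leq \mu$}.
\]

\begin{lemma}
\label{max}
\leavevmode
\begin{itemize}
\item[(a)] For \emph{every} $\eps > 0$, the set $B$ is $\eps$-dense in some $\mu \in \cK$ with $\mu(B) \geq \nu(B) - \eps$.
\item[(b)] For \emph{some} $\delta > 0$, the set $B$ is $\delta$-dense in some $\mu \in \cK$ with $\mu(Y) \geq \nu(B)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\mu$ maximize the continuous function $\Phi(\mu) = \mu(B) - \eps\mu(Y)$ on $\cK$. Then
\[
\mu(B) \geq \Phi(\mu) \geq \Phi(\nu) = \nu(B) - \eps.
\]
If $\tau \in \cK$ and $\tau \leq \mu$, then $\Phi(\tau) = \Phi(\mu) - \Phi(\mu - \tau) \geq 0$, so $B$ is $\eps$-dense in $\mu$.

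(b) Let $\mu_n$ be given by (a) with $\eps = 1/n$. We are done if $\mu_n(Y) \geq \nu(B)$ for some $n$. Otherwise,
\[
\nu(B) - 1/n \leq \mu_n(B) \leq \mu_n(Y) < \nu(B), \quad \textrm{for all $n$},
\]
so a cluster point $\mu \in \cK$ of $(\mu_n)$ satisfies $\mu(B) = \mu(Y) = \nu(B)$. Every charge $\tau \leq \mu$ then vanishes on $Y \setminus B$, and thus $B$ is $1$-dense in $\mu$.
\end{proof}

\subsection{Step III: Expansion of action sets}

\begin{lemma}
\label{expand}
Let $\xi$ be a stationary charge on $G$ with $\xi \leq \eta$ for some $\eta \in \cF_p$, and let $D \subset G$ satisfy $\xi(G \setminus D) < \eps\,\xi(G)$. If $B$ is $\eps$-dense in $\mu \in \cK$, then $\mu(Y \setminus D^{-1}B) = 0$.
\end{lemma}

\begin{proof}
Put $C = Y \setminus D^{-1}B$ and define a charge $\tau$ on $Y$ by
\[
\tau(E) = \int_G \mu(C \cap g^{-1}E) \, d\xi(g), \quad \textrm{for $E \in \cB$}.
\]
By \eqref{int}, applied to $f(g) = \mu(C \cap g^{-1}E)$, this charge is stationary. Since $\mu$ is stationary, the function $g \mapsto \mu(g^{-1}E)$ is harmonic, so \eqref{furst} gives
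\[
\tau(E) \leq \int_G \mu(g^{-1}E) \, d\eta(g) = \mu(E).
\]
Hence $\tau \leq \mu$ and $\tau \in \cK$. As $B$ is $\eps$-dense in $\mu$, and $C \cap g^{-1}B$ is empty for $g \in D$, we get
\begin{equation}
\label{squeeze}
\eps \, \xi(G) \, \mu(C) = \eps \, \tau(Y) \leq \tau(B) \leq \xi(G \setminus D) \, \mu(C).
\end{equation}
By the assumption on $D$, this forces $\mu(C) = 0$.
\end{proof}

\subsection{Proof of Theorem \ref{stat}}
\label{subsec:end}

Choose $\eta \in \cF_p$ with $\eta(A) > 0$, and let $\xi$ and the sets $K_\eps$ be given by Lemma \ref{local}. These choices do not involve $Y$, $\nu$ or $B$.

Suppose that $B$ is $\eps$-dense in $\mu \in \cK$. By Lemma \ref{expand} with $D = K_\eps A$, the complement of $A^{-1}K_\eps^{-1}B$ is $\mu$-null, and by \eqref{null} so are all of its translates. Since $\mu \leq \nu$, we conclude that
\[
\nu\Big( \bigcap_{l \in L} lA^{-1}K_\eps^{-1}B \Big) \geq \mu\Big( \bigcap_{l \in L} lA^{-1}K_\eps^{-1}B \Big) = \mu(Y), \quad \textrm{for all finite $L \subset G$}.
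\]
With $\mu$ as in Lemma \ref{max}(a), the right hand side is at least $\nu(B) - \eps$, so we can take $K = K_\eps^{-1}$. With $\delta$ and $\mu$ as in Lemma \ref{max}(b), and $\delta$ in place of $\eps$, it is at least $\nu(B)$, so we can take $F = K_\delta^{-1}$. \qed

\section{Proof of Theorem \ref{inv}}

In this section $\nu$ is invariant, and $\cK$ denotes the set of \emph{invariant} charges $\mu \leq \nu$. We define $\eps$-density with respect to this set. The properties \eqref{K} still hold, and thus so does Lemma \ref{max}. Only Step III has to be adapted, and for this we borrow the usual Hilbert space proof of the mean ergodic theorem.

\begin{lemma}
\label{expandinv}
Let $\xi$ be a stationary charge on $G$ of mass at most one, and let $D \subset G$ satisfy $\xi(G \setminus D) < \eps\,\xi(G)$. If $B$ is $\eps$-dense in $\mu \in \cK$, then $\mu(Y \setminus DB) = 0$.
\end{lemma}

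\begin{proof}
Put $C = Y \setminus DB$ and
\[
\tau(E) = \int_G \mu(C \cap gE) \, d\xi(g), \quad \textrm{for $E \in \cB$}.
\]
Since $\mu$ is invariant, we have $\tau \leq \mu$. Moreover, $C \cap gB$ is empty for $g \in D$. Hence, once we know that $\tau$ is invariant, \eqref{squeeze} holds and gives $\mu(C) = 0$.

Let $H$ be the real Hilbert space obtained from the simple $\cB$-measurable functions, with the form $\langle \phi,\psi \rangle = \int_Y \phi\psi \, d\mu$, by dividing out null vectors and completing. The group acts on $H$ by linear isometries, with $g\chi_E = \chi_{gE}$. Fix $E \in \cB$ and $t \in G$, put $u = t\chi_E - \chi_E$, and define $v \in H$ by
\[
\langle v,w \rangle = \int_G \langle gu,w \rangle \, d\xi(g), \quad \textrm{for all $w \in H$}.
\]
By \eqref{int},
\[
\sum_{s \in G} p(s) \langle sv,v \rangle = \sum_{s \in G} p(s) \int_G \langle sgu,v \rangle \, d\xi(g) = \|v\|^2.
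\]
Thus $\sum_s p(s) \|sv - v\|^2 = 0$, so $v$ is fixed by the support of $p$, and hence by $G$. It follows that $\langle gu,v \rangle = \langle gt\chi_E,v \rangle - \langle g\chi_E,v \rangle = 0$ for all $g$, and taking $w = v$ we get $v = 0$. Therefore $\tau(tE) - \tau(E) = \langle v,\chi_C \rangle = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
Choose $\eta \in \cL_p$ with $\eta(A) > 0$, and let $\xi$ and the sets $K_\eps$ be given by Lemma \ref{local}. If $B$ is $\eps$-dense in $\mu \in \cK$, then Lemma \ref{expandinv} with $D = K_\eps A$ and the invariance of $\mu$ give
\[
\nu\Big( \bigcap_{l \in L} lK_\eps AB \Big) \geq \mu\Big( \bigcap_{l \in L} lK_\eps AB \Big) = \mu(Y), \quad \textrm{for all finite $L \subset G$}.
\]
As in Subsection \ref{subsec:end}, the two parts of Lemma \ref{max} show that we can take $K = K_\eps$ and $F = K_\delta$.
\end{proof}

\section{Proof of Theorem \ref{difference}}
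\label{sec:diff}

We follow the outline of \cite[Section 6]{Bj} (see also \cite[Proposition 5.1]{Bj5}), with Lemma \ref{local} in place of extreme means and Harnack's inequality in place of the Poisson boundary.

By Lemma \ref{local}, there are a stationary charge $\xi$ on $G$ and a finite set $K$ with $\xi(KA) + \xi(A) > \xi(G)$. To see that $KAA^{-1}$ and $AA^{-1}K^{-1}$ are thick, it is therefore enough to show that $DE^{-1}$ is thick whenever $D, E \subset G$ satisfy
\[
\delta := \xi(D) + \xi(E) - \xi(G) > 0.
\]
Let $M = \sup_g \xi(gE)$. The function $h(g) = M - \xi(gE)$ has infimum zero, and
\[
h(g) = \sum_{t \in G} p(t) \, h(t^{-1}g) \geq p(s) \, h(s^{-1}g), \quad \textrm{for all $g,s \in G$}.
\]
Let $L \subset G$ be finite. Writing each $l^{-1}$ as a product of elements in the support of $p$ and iterating this inequality, we find $c > 0$ with $h(lg) \leq c\,h(g)$ for all $l \in L$ and $g \in G$. Choose $g$ with $c\,h(g) < \delta$. Then
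\[
\xi(lgE) > M - \delta \geq \xi(E) - \delta = \xi(G \setminus D), \quad \textrm{for all $l \in L$}.
\]
Hence each of the sets $lgE$ meets $D$, which means that $Lg \subset DE^{-1}$. \qed

\end{document}
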